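\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title{Three dualities, one reflection: non-separable planar maps, $\beta$-(1,0) trees and synchronized intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\dual}{\operatorname{dual}}
\newcommand{\mir}{\operatorname{mir}}
\newcommand{\rootB}{\operatorname{\mathsf{root}}}
\newcommand{\rpath}{\operatorname{\mathsf{rpath}}}
\newcommand{\flT}{\operatorname{\mathsf{fl}}}
\newcommand{\hT}{h_{\mathcal{T}}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}

\begin{document}
\maketitle

\begin{abstract}
Non-separable planar maps, $\beta$-(1,0) trees and synchronized Tamari intervals each carry an involution, and Fang proved that natural bijections turn the three involutions into one another. His proof goes through isomorphic recursive decompositions of four classes of objects. We give a short proof, for the same bijections, in which no map and no interval is decomposed. We record a decorated tree as a diagram of arrows on a line, subject to two conditions that are symmetric between left and right, and we show that each involution reflects this diagram.
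\end{abstract}

\section{Introduction}

Non-separable planar maps have many encodings. Two of them concern us here: the $\beta$-(1,0) trees of Jacquard and Schaeffer \cite{JS98}, and the synchronized intervals of the Tamari lattice. Fang and Pr\'eville-Ratelle \cite{FPR17} reached the latter in two steps, with a bijection $\rT$ from maps to so-called decorated trees and a bijection $\rI$ from decorated trees to intervals. A relabeling $\varphi$, due to Fang \cite{Fang18}, turns decorated trees into $\beta$-(1,0) trees.

Each class has its own duality. Maps have planar duality, and intervals have the involution $\mir$ that comes from the self-duality of the Tamari lattice. On $\beta$-(1,0) trees, Claesson, Kitaev and Steingr\'imsson \cite{CKS09,CKS13} defined an involution $h$ by a recursion, which has an analogue $\hT$ on decorated trees. The main theorem of \cite{Fang18} identifies all of them.

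\begin{thm}[Fang]\label{thm:main}
For every $n\geq 1$, the following diagram of bijections commutes. Its columns are, from left to right, maps, decorated trees and intervals, then decorated trees and $\beta$-(1,0) trees.
\[
\begin{array}{ccccc}
\mathcal{M}_n & \xrightarrow{\ \rT\ } & \mathcal{T}_n & \xrightarrow{\ \rI\ } & \mathcal{I}_n\\[3pt]
\Big\downarrow\rlap{$\scriptstyle\dual$} & & \Big\downarrow\rlap{$\scriptstyle\hT$} & & \Big\downarrow\rlap{$\scriptstyle\mir$}\\[5pt]
\mathcal{M}_n & \xrightarrow{\ \rT\ } & \mathcal{T}_n & \xrightarrow{\ \rI\ } & \mathcal{I}_n
\end{array}
\qquad\qquad
\begin{array}{ccc}
\mathcal{T}_n & \xrightarrow{\ \varphi\ } & \mathcal{B}_n\\[3pt]
\Big\downarrow\rlap{$\scriptstyle\hT$} & & \Big\downarrow\rlap{$\scriptstyle h$}\\[5pt]
\mathcal{T}_n & \xrightarrow{\ \varphi\ } & \mathcal{B}_n
\end{array}
\]
\end{thm}

The proof in \cite{Fang18} builds a recursive decomposition of each of the four classes, then compares bijections and involutions in six inductions of four cases each. We replace this by a closed formula for $\hT$. Number the nodes of a decorated tree $0,\ldots,n$ in preorder. Let $f$ send each internal node to the last leaf below it, and each leaf to the ancestor named by its label. Then $\hT$ is the reflection
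\[ f\longmapsto f^*, \qquad f^*(x)=n-f(n-x). \]
Each duality is matched with this reflection by one observation. The operations on the two sides of the recursion for $h$ are mirror images of each other. In a map, $f(x)$ is the farthest edge interlaced with the edge $x$ in the depth-first tour, and duality reverses this tour. In an interval, the lower path lists the numbers of children in the reflected tree. Recursion is needed only to unfold the definitions of $h$ and $\mir$.

We take only definitions from \cite{Fang18}, and we neither need nor reprove its side results on parallel and series decompositions. Besides elementary facts on planar maps, we quote that duality preserves non-separability \cite{Tut63}, and that $\rT$ and $\rI$ are bijections \cite{FPR17}. Of the latter result, our proofs of the commutation relations use only that $\rT$ takes its values in decorated trees.

Several of our ingredients have a history. The tour of a spanning tree and its behavior under duality go back to Mullin \cite{Mul67}, and the depth-first case is the Lehman--Lenormand code (see \cite{Cor75}). Lemma~\ref{lem:tour} is thus classical, and we prove it for completeness. The closest work is that of Duchi and Henriet. Using recursive decompositions, they identified the codes of non-separable maps with fighting fish, noting that this preserves duality \cite{DH26}, and they related fighting fish to synchronized intervals \cite{DH23}. Lemma~\ref{lem:mir} appears in \cite{DH23} in other terms. Arc diagrams and vectors on which the duality of Tamari intervals is a visible symmetry are also known, namely the cubic coordinates of Combe \cite{Com19} and the meandering trees of Fang, Fusy and Nadeau \cite{FFN23}. These record the bracket vector of the lower element and the dual bracket vector of the upper one, whereas $f$ makes the opposite choice. Finally, the refined statistics of \cite{CKS13} already compare preorder with its reverse, and the Catalan case of $h$ is a reflection of triangulated polygons \cite{CKSW26}. What we add is the symmetric description of decorated trees in Proposition~\ref{prop:arrows}, and the derivation of the whole of Theorem~\ref{thm:main} from it.

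Section~\ref{sec:objects} recalls the objects. Section~\ref{sec:bij} presents the bijections and the arrow diagrams. Theorem~\ref{thm:main} is proved in Section~\ref{sec:inv}, and Section~\ref{sec:stats} reads some statistics off the diagrams.

\section{Related objects and their dualities}\label{sec:objects}

Trees are rooted and plane, with the root on top at depth $0$. Nodes are ordered by the left-to-right preorder. The \emph{rightmost path} joins the root to the last leaf, and $\rpath$ is its number of edges.

\subsection{Description trees}

In a \emph{$\beta$-(1,0) tree}, leaves have label $1$. If the labels of the children of an internal node add up to $s$, then its label is $s$ when it is the root, and any of $1,\ldots,s$ otherwise. We write $\mathcal{B}_n$ for the set of these trees with $n\geq1$ edges, $\rootB(B)$ for the root label of $B$, and $\varepsilon$ for the tree with one edge. We use four operations from \cite{CKS09,CKS13}.
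\begin{itemize}
\item For $1\leq i\leq\rootB(B)$, the tree $\lambda_iB$ has a new root above the old one. Both get label $i$.
\item For $1\leq i\leq\rpath(B)$, the tree $\gamma_iB$ has a new last leaf, attached to the $i$-th node of the rightmost path, the root being the first. The labels of its $i$ ancestors increase by $1$.
\item In $B_1\oplus B_2$, the two roots are merged, with $B_1$ on the left. Their labels are added.
\item In $B_1\oslash B_2$, the last leaf of $B_1$ is merged with the root of $B_2$. This node gets label $1$.
\end{itemize}
Every tree other than $\varepsilon$ has the form $\lambda_iB$ or $B_1\oplus B_2$, and $h$ is defined by
\begin{equation}\label{eq:h}
h(\varepsilon)=\varepsilon,\qquad h(\lambda_iB)=\gamma_ih(B),\qquad h(B_1\oplus B_2)=h(B_2)\oslash h(B_1).
\end{equation}
In \cite{Fang18}, the last rule is applied when the root of $B_1$ has a single child. Our proof covers all splittings at once.

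\subsection{Non-separable planar maps}

A \emph{planar map} is a connected graph embedded in the oriented sphere, with a distinguished \emph{root corner}. The vertex and the face of this corner are the \emph{root vertex} and the \emph{outer face}. The \emph{root edge} follows the root corner clockwise around the root vertex. A map is \emph{non-separable} if it has at least two edges, no loop and no cut vertex. Let $\mathcal{M}_n$ be the set of such maps with $n+1$ edges.

The map $\dual(M)$ has a vertex in each face of $M$ and an edge across each edge of $M$. We identify the edges of the two maps, and likewise their corners. The root corner is kept, so the root vertex and the outer face trade places. Duality is an involution on $\mathcal{M}_n$ \cite{Tut63}.

\subsection{Decorated trees}

A \emph{decorated tree} has integer labels on its leaves, subject to three rules. Each label is at least $-1$ and smaller than the depth of the parent of its leaf. Below each internal node of depth $p>0$, some leaf has label at most $p-2$. Below the same node, no such leaf precedes a leaf with label $p-1$. Let $\mathcal{T}_n$ be the set of decorated trees with $n\geq1$ edges.

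It is convenient to get rid of depths. The \emph{target} of a leaf with label $q$ is its ancestor of depth $q+1$. A leaf \emph{stops at} its target, and it \emph{passes} the nodes lying strictly between itself and its target on their branch. The three rules become the following.
\begin{itemize}
\item[(D1)] The target of each leaf is one of its proper ancestors.
\item[(D2)] Each internal node other than the root is passed by some leaf.
\item[(D3)] The leaves that stop at a node precede the leaves that pass it.
\end{itemize}
A leaf is \emph{free} if it stops at the root, that is, if its label is $-1$. Let $\flT(T)$ be the number of free leaves of $T$.

The four operations act on the shapes of decorated trees as before, and on labels as follows.
\begin{itemize}
\item In $\lambda_iT$, where $1\leq i\leq\flT(T)$, all labels increase by $1$, except on the last $i$ free leaves.
\item In $\gamma_iT$, the new leaf is free.
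\item In $T_1\oplus T_2$, no label changes.
\item In $T_1\oslash T_2$, the labels of $T_2$ increase by $\rpath(T_1)$, except on its last leaf.
\end{itemize}
Each increase of a label matches an increase of depth, so the leaves concerned keep their targets. The function $\hT$ is defined by the recursion \eqref{eq:h} with these operations.

\subsection{Synchronized intervals}

We write Dyck paths as words in up steps $u$ and down steps $d$. The \emph{contour} of a tree is the Dyck path that records the changes of depth along its left-to-right traversal. The Tamari order is generated by the relations $VdDW\preceq VDdW$, where $D$ is a Dyck path. An interval $[P,Q]$ is \emph{synchronized} if, for each $k$, the $k$-th up steps of $P$ and $Q$ are followed by the same letter. Let $\mathcal{I}_n$ be the set of synchronized intervals of paths with $n$ up steps.

The function $\mir$ fixes the empty path and satisfies
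\[ \mir(D_1uD_2d)=\mir(D_2)\,u\,\mir(D_1)\,d \]
for all Dyck paths $D_1,D_2$, possibly empty. Applying this rule twice shows that $\mir$ is an involution. On intervals, we set $\mir([P,Q])=[\mir(Q),\mir(P)]$.

\section{Natural bijections and arrow diagrams}\label{sec:bij}

We first recall $\rT$. Let $S$ be a spanning tree of a map $M$, hanging from the root vertex. The \emph{tour} of $S$ starts at the root corner. At each step, it \emph{visits} the next edge clockwise around the current vertex. If this edge is in $S$, the tour walks along it and stays in the same face. Otherwise, it steps across the edge and stays at the same vertex. The tour thus goes once around $S$ and visits every edge twice, and we view it as a word whose letters are edges. It is at a vertex below an edge $x\in S$ exactly between the two visits of $x$.

The \emph{depth-first tree} $S(M)$ is built during its own tour, by the following rule: an edge belongs to the tree if and only if, at its first visit, its other end has not yet been reached. As in every depth-first search, each remaining edge leads at its first visit to an ancestor of the current vertex.

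For $M\in\mathcal{M}_n$, the nodes of $\rT(M)$ are the edges of $M$, and its root is the root edge. The children of an edge of $S(M)$ are the edges first visited from its lower end, placed from right to left in the order of these visits. The edges outside $S(M)$ are the leaves. Each is labeled by the depth in $S(M)$ of its upper end, where the root vertex is given depth $-1$. (In \cite{FPR17,Fang18}, an edge of $S(M)$ is represented by its lower end.) The target of a leaf $y$ is therefore the top edge of the path in $S(M)$ between the two ends of $y$.

Now let $T$ be a decorated tree. The \emph{certificate} of a non-root internal node is the first leaf that passes it. We set $\rI(T)=[\rP(T),\rQ(T)]$, where $\rQ(T)$ is the contour of $T$, and $\rP(T)$ is obtained by reading the non-root nodes in preorder. An internal node contributes $u$, and a leaf that is the certificate of $k$ nodes contributes $ud^{k+1}$.

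\begin{thm}[\cite{FPR17}]\label{thm:fpr}
For $n\geq1$, the functions $\rT:\mathcal{M}_n\to\mathcal{T}_n$ and $\rI:\mathcal{T}_n\to\mathcal{I}_n$ are well-defined bijections.
\end{thm}

We come to our main tool. Take a tree with $n$ edges and with targets satisfying (D1), and name its nodes $0,\ldots,n$ in preorder. Its \emph{arrow diagram} is the function
\[
f(x)=\begin{cases}\text{the last leaf below $x$}&\text{if $x$ is internal,}\\ \text{the target of $x$}&\text{if $x$ is a leaf,}\end{cases}
\]
drawn with an arrow from each $x$ to $f(x)$, as in Figure~\ref{fig:ex}. The internal nodes are those with $f(x)>x$, and the subtree of such a node is the interval $[x,f(x)]$. Hence $f$ determines the tree and its labels.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth,nd/.style={circle,draw,inner sep=1.5pt,font=\small}]
\begin{scope}
\node at (-2,0) {$T$};
\node[nd] (a0) at (0.7,1) {0};
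\node[nd] (a1) at (0,0) {1};
\node[nd,label=below:{\scriptsize$0$}] (a2) at (-0.8,-1) {2};
\node[nd,label=below:{\scriptsize$-1$}] (a3) at (0,-1) {3};
\node[nd,label=below:{\scriptsize$-1$}] (a4) at (0.8,-1) {4};
\node[nd,label=right:{\scriptsize$-1$}] (a5) at (1.4,0) {5};
\draw (a5)--(a0)--(a1)--(a2) (a3)--(a1)--(a4);
\foreach \i in {0,...,5} {\node[nd] (p\i) at (4+1.3*\i,0) {\i};}
\foreach \i/\j in {0/5,1/4,2/1,3/0,4/0,5/0} {\draw[->] (p\i) to[bend left=42] (p\j);}
\end{scope}
\begin{scope}[yshift=-4cm]
\node at (-2,0) {$T^*$};
\node[nd] (b0) at (0.5,1.6) {0};
\node[nd] (b1) at (0.5,0.8) {1};
\node[nd] (b2) at (0.5,0) {2};
\node[nd] (b3) at (0,-0.8) {3};
\node[nd,label=right:{\scriptsize$0$}] (b4) at (0,-1.6) {4};
\node[nd,label=right:{\scriptsize$-1$}] (b5) at (1,-0.8) {5};
\draw (b0)--(b1)--(b2)--(b3)--(b4) (b2)--(b5);
\foreach \i in {0,...,5} {\node[nd] (q\i) at (4+1.3*\i,0) {\i};}
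\foreach \i/\j in {0/5,1/5,2/5,3/4,4/1,5/0} {\draw[->] (q\i) to[bend right=42] (q\j);}
\end{scope}
\end{tikzpicture}
\caption{Two decorated trees whose arrow diagrams are reflections of each other}\label{fig:ex}
\end{figure}

\begin{prop}\label{prop:arrows}
A function $f$ from $\{0,\ldots,n\}$ to itself is the arrow diagram of a tree in $\mathcal{T}_n$ if and only if it satisfies the following conditions.
\begin{itemize}
\item[\textup{(A1)}] We have $f(0)=n$ and $f(n)=0$, and every other $x$ lies strictly between $f(x)$ and $f(f(x))$.
\item[\textup{(A2)}] Arrows of the same direction do not cross: $x<z<f(x)$ implies $f(z)\leq f(x)$, and $f(x)<z<x$ implies $f(z)\geq f(x)$.
\end{itemize}
\end{prop}

\begin{proof}
For a tree satisfying (D1), the first half of (A2) holds because subtrees are nested. The second half says that no leaf $z$ before a leaf $x$ passes the target of $x$, which is (D3).

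Suppose that the tree is decorated. We claim that each non-root internal node $x$ is passed by the leaf $y=f(x)$. If not, the target of $y$ is $x$ or lies below $x$, so $y$ is also the last leaf below its target. By (D2), some leaf passes this target, and that leaf precedes $y$, contrary to (D3). The claim gives $f(f(x))<x<f(x)$. Next, a leaf $y$ with target $x$ satisfies $x<y\leq f(x)$. By the claim, $y=f(x)$ forces $x=0$, hence $y=n$. For $y=n$ this equality does hold, so $f(n)=0$. This proves (A1).

Conversely, assume (A1) and (A2). By (A1), $f$ has no fixed point, and every arrow is followed by one of the opposite direction. Together with (A2), this shows that any two of the intervals $[x,\max(x,f(x))]$ are nested or disjoint. As $f(0)=n$, they are the subtrees of a tree numbered in preorder, whose leaves are the $y$ with $f(y)<y$. For a leaf $y$, (A1) gives $f(y)<y\leq f(f(y))$, which is (D1). For a non-root internal node $x$, it gives $f(f(x))<x$, so the leaf $f(x)$ passes $x$, which is (D2). We have already seen that (A2) gives (D3).
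\end{proof}

Both conditions are symmetric between left and right. So if $f$ is the diagram of $T\in\mathcal{T}_n$, then $f^*(x)=n-f(n-x)$ is the diagram of a tree $T^*\in\mathcal{T}_n$, which we call the \emph{reflection} of $T$. Clearly $T^{**}=T$.

It remains to recall $\varphi$. The tree $\varphi(T)$ has the shape of $T$. Its leaves have label $1$, its root has label $\flT(T)$, and every other node is labeled by the number of leaves that pass it.

\begin{prop}\label{prop:phi}
The function $\varphi$ is a bijection from $\mathcal{T}_n$ to $\mathcal{B}_n$, and it commutes with $\lambda_i$, $\gamma_i$, $\oplus$ and $\oslash$. Moreover, $\lambda_i$ and $\oplus$ send decorated trees to decorated trees.
\end{prop}

\begin{proof}
Fix a shape, and choose the targets from the bottom up, by deciding at each internal node $x$ which leaves stop there. The candidates are the children of $x$ that are leaves, and the leaves that pass a child of $x$. Their number $s$ is the sum of the labels that $\varphi$ gives to the children of $x$. At the root, all $s$ candidates must stop. Elsewhere, (D2) and (D3) say exactly that the last $b$ candidates pass and the others stop, for some $b\in\{1,\ldots,s\}$, which becomes the label of $x$. These are the choices that build a $\beta$-(1,0) tree, so $\varphi$ is a bijection.

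Under $\lambda_i$ and $\oplus$, nothing changes in which leaves stop at or pass a non-root node of an operand. In $T_1\oplus T_2$, the numbers of free leaves add up. In $\lambda_iT$, the last $i$ free leaves of $T$ pass the old root and stay free, while the others stop at the old root. This proves both assertions on $\lambda_i$ and $\oplus$.

The new free leaf of $\gamma_iT$ adds $1$ to the label of each of its ancestors. In $T_1\oslash T_2$, the merged node is passed only by the last leaf of $T_2$, which is free by (A1). Higher up, this leaf is counted in place of the last leaf of $T_1$, which was free as well. So the merged node gets label $1$, and no other label changes.
\end{proof}

\section{Involution $h$, map duality and the Tamari involution as reflection}\label{sec:inv}

We start with the two involutions on trees.

\begin{thm}\label{thm:h}
For every decorated tree $T$, we have $\hT(T)=T^*$ and $h(\varphi(T))=\varphi(T^*)$.
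\end{thm}

\begin{proof}
The arrows into the first point of a diagram come from the free leaves, later leaves giving longer arrows. The arrows into the last point come from the internal nodes of the rightmost path, higher nodes giving longer arrows. Hence $\rpath(T^*)=\flT(T)$, and the unary operations read as follows.
\begin{itemize}
\item $\lambda_i$ adds a point on the left, with an arrow to the last point, and extends to the new point the $i$ longest arrows into the old first point.
\item $\gamma_i$ adds a point on the right, with an arrow to the first point, and extends to the new point the $i$ longest arrows into the old last point.
\end{itemize}
For the binary operations, draw the first operand on $[0,m]$ and the second on $[m,n]$.
\begin{itemize}
\item $\oplus$ deletes the arrow $0\to m$ of the left diagram, and replaces $m$ by $0$ in the right diagram.
\item $\oslash$ deletes the arrow $n\to m$ of the right diagram, and replaces $m$ by $n$ in the left diagram.
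\end{itemize}
In each pair, the two descriptions are mirror images. Therefore
\[ \varepsilon^*=\varepsilon,\qquad(\lambda_iT)^*=\gamma_i(T^*),\qquad(T_1\oplus T_2)^*=T_2^*\oslash T_1^*. \]
So reflection satisfies the recursion \eqref{eq:h}. By Proposition~\ref{prop:phi}, so does its conjugate by $\varphi$, and decorated trees are generated from $\varepsilon$ by $\lambda_i$ and $\oplus$, just as $\beta$-(1,0) trees are. The recursion thus has only one solution in each class, and both identities follow.
\end{proof}

We turn to maps. Below, the letters of a subword need not be consecutive. Recall that the edges outside a spanning tree $S$ of $M$ form a spanning tree $\bar S$ of $\dual(M)$.

\begin{lem}\label{lem:tour}
The tour of $\bar S$ is the reverse of the tour of $S$. If $S=S(M)$, then $\bar S=S(\dual(M))$.
\end{lem}

\begin{proof}
Draw each corner as a segment from its vertex to the dual vertex of its face. These segments cut the sphere into quadrilaterals, whose diagonals are an edge and its dual. Draw the edge if it lies in $S$, and its dual otherwise. This gives triangles, and a step of the tour crosses one triangle from segment to segment. The pairs $(M,S)$ and $(\dual(M),\bar S)$ give the same triangles and the same initial segment. Each tour crosses the segments with the vertices of its own map on the right, so the two tours run in opposite directions.

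We claim that $S\neq S(M)$ if and only if the tour of $S$ has a subword $yxyx$ with $x\in S$ and $y\notin S$. An edge of $S$ always leads to a new vertex at its first visit. So the depth-first rule fails exactly when some $y\notin S$ is first visited before its other end $w$ is reached. In this case, the edge $x\in S$ just above $w$ gives a subword $yxyx$. Conversely, in such a subword, the second visit of $y$ takes place at a vertex below $x$, which had not been reached at the first visit of $y$. This proves the claim. The criterion is unchanged when we reverse the tour and exchange $S$ with $\bar S$, which gives the second assertion.
\end{proof}

\begin{thm}\label{thm:dual}
For every $M\in\mathcal{M}_n$, we have $\rT(\dual(M))=\rT(M)^*$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tour}, duality reverses the depth-first tour and exchanges tree edges with non-tree edges. We read the diagram $f$ of $\rT(M)$ from this tour, first its points and then its arrows.

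Define the \emph{main visit} of an edge to be its second visit if it is a tree edge, and its first visit otherwise. The main visits list the nodes of $\rT(M)$ from right to left, each after its descendants, that is, in the order $n,n-1,\ldots,0$. Duality exchanges first and second visits as well as the two kinds of edges, so it keeps the main visits and reverses their order. The edge numbered $x$ in $M$ is thus numbered $n-x$ in $\dual(M)$.

Call a tree edge $x$ and a non-tree edge $y$ \emph{interlaced} if their visits alternate. This relation is the same in $M$ and in $\dual(M)$. It means that exactly one end of $y$ lies below $x$, or again that $x$ is on the tree path between the ends of $y$. In $\rT(M)$, this path consists of the proper ancestors of $y$ from $f(y)$ downwards. So $x$ and $y$ are interlaced if and only if
\[ f(y)\leq x<y\leq f(x). \]
By (A1), every edge $z$ is then interlaced with $f(z)$. By the same inequalities, $f(z)$ is the edge whose number is farthest from $z$ among those interlaced with $z$. This rule applies equally to $\dual(M)$, and the renumbering $x\mapsto n-x$ preserves distances. Hence the diagram of $\rT(\dual(M))$ sends $n-z$ to $n-f(z)$.
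\end{proof}

For example, the tree $T$ of Figure~\ref{fig:ex} comes from a triangle with doubled edges, whose tour is $0\,5\,1\,4\,3\,2\,1\,2\,0\,3\,4\,5$. Reversing this word and replacing $x$ by $5-x$ gives $0\,1\,2\,5\,3\,4\,3\,2\,1\,4\,0\,5$, the tour that produces $T^*$.

We finish with intervals, for which we need an explicit form of $\mir$.

\begin{lem}\label{lem:mir}
Let $D$ be the contour of a tree whose nodes, in preorder, have $k_0,\ldots,k_n$ children. Then $u\mir(D)=ud^{k_n}\,ud^{k_{n-1}}\cdots ud^{k_0}$.
\end{lem}

\begin{proof}
Call the right-hand side $L(D)$. It equals $u$ when $D$ is empty. If $D=D_1uD_2d$, then $D_2$ is the contour of the last subtree of the root, and $D_1$ is the contour of the rest. By induction, $L(D)=L(D_2)L(D_1)d=u\mir(D_2)\,u\mir(D_1)\,d=u\mir(D)$.
\end{proof}

\begin{thm}\label{thm:mir}
For every $T\in\mathcal{T}_n$, we have $\rP(T)=\mir(\rQ(T^*))$. Consequently, $\rI(T^*)=\mir(\rI(T))$.
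\end{thm}

\begin{proof}
For $1\leq x\leq n$, let $c(x)=\min\{y\geq x: f(y)<x\}$. This is $x$ itself if $x$ is a leaf, and the certificate of $x$ otherwise. So $\rP(T)=ud^{m_1}\cdots ud^{m_n}$, where $m_y=|c^{-1}(y)|$.

The parent of a node $z>0$ in $T^*$ is $\max\{w<z:f^*(w)\geq z\}$. Substituting $z=n+1-x$ and $w=n-y$, we find that the parent of $n+1-x$ is $n-c(x)$. Thus the node $n-y$ of $T^*$ has $m_y$ children for $1\leq y\leq n$, and the node $n$ has none. Lemma~\ref{lem:mir} now gives $\mir(\rQ(T^*))=\rP(T)$. Applying this to both $T$ and $T^*$, we get
\[ \rI(T^*)=[\rP(T^*),\rQ(T^*)]=[\mir(\rQ(T)),\mir(\rP(T))]=\mir(\rI(T)).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The horizontal arrows are bijections by Theorem~\ref{thm:fpr} and Proposition~\ref{prop:phi}. Theorem~\ref{thm:h} shows that $\hT$ is the reflection and that the square for $\varphi$ commutes. The other two squares are Theorems~\ref{thm:dual} and~\ref{thm:mir}.
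\end{proof}

As in \cite{Fang18}, we recover that $h$ is an involution \cite{CKS13}, and we get a bijective form of the result of Kitaev and de Mier \cite{KdM13} on its fixed points.

\begin{coro}
The fixed points of $h$ in $\mathcal{B}_n$, the self-dual maps in $\mathcal{M}_n$ and the fixed points of $\mir$ in $\mathcal{I}_n$ are each in bijection with the functions $f$ that satisfy \textup{(A1)}, \textup{(A2)} and $f(x)+f(n-x)=n$ for all $x$.
\end{coro}

\section{Transfer of statistics}\label{sec:stats}

The most familiar statistics exchanged by the three dualities are counts of arrows.

\begin{prop}
Let $T=\rT(M)$, $B=\varphi(T)$ and $[P,Q]=\rI(T)$. In each row of the following table, the four numbers are equal. The dualities exchange the first two rows, and also the last two.
\begin{center}\upshape\small
\begin{tabular}{llll}
Diagram of $T$ & $M$ & $B$ & $[P,Q]$\\ \hline
rightward arrows & vertices, minus $1$ & internal nodes & factors $uu$ of $Q$, plus $1$\\
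leftward arrows & faces, minus $1$ & leaves & factors $ud$ of $Q$\\
arrows into $0$ & root vertex degree, minus $1$ & $\rootB(B)$ & returns of $P$ to the axis\\
arrows into $n$ & outer face degree, minus $1$ & $\rpath(B)$ & final down steps of $Q$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Reflection exchanges the entries of the first column as stated. The entries for $B$ and $Q$ follow from the definitions of $\varphi$ and of the contour. In $M$, the rightward arrows start at the edges of a spanning tree, and the arrows into $0$ start at the non-root edges incident to the root vertex. Theorem~\ref{thm:dual} gives the other two entries for $M$. Finally, by Lemma~\ref{lem:mir}, the number of returns of $P$ is the number of final down steps of $\mir(P)=\rQ(T^*)$, which is $\rpath(T^*)=\flT(T)$.
\end{proof}

\end{document}
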